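\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Dark soliton molecules in the fractional NLS equation:\\ existence and instability on the infinite line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bound states of dark solitons in the defocusing fractional nonlinear Schr\"odinger (NLS) equation with L\'evy index $\alpha$. Such states have been computed in periodic domains, where their oscillatory instability comes and goes with the parameters, and they have been conjectured to be unstable on the infinite line. We prove that a bound state exists on the line for every $2<\alpha<4$. We then show that, for any $\alpha>2$, a nondegenerate bound state that is stable in the real $\phi^4$ theory is exponentially unstable in the NLS equation. Finally, we construct a two-soliton molecule for all $\alpha=2+\eps$ close to $2$ and prove the conjectured oscillatory instability for it, with no stability windows. Its separation $d$, frequency $\Omega$ and growth rate $\gamma$ obey $e^{\sqrt2d}\sim8d^2/\eps$, $\Omega\sim2\sqrt\eps/d$ and $\gamma\sim\Omega^4/8$.
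\end{abstract}

\maketitle

\section{Introduction}

Dispersion has become a design parameter in nonlinear optics. Pure quartic solitons have been observed~\cite{BR}, and so has nonlinear propagation governed by a fractional derivative~\cite{Hoang}. For dark solitons, going beyond second-order dispersion has a striking consequence: waves that repel in the standard NLS equation can bind into molecules~\cite{Alexander}.

The Riesz derivative of order $\alpha$ connects the harmonic and biharmonic models. At $\alpha=4$ the stationary problem is an ordinary differential equation, of a class whose multi-transition solutions have been studied at length~\cite{PT}. In between it is nonlocal, and it has no maximum principle. Stefanov and Kevrekidis~\cite{SK} proved that a single kink exists for $2<\alpha<4$ and found its algebraic tail. Decker \emph{et al.}~\cite{Decker} computed branches of kink-antikink pairs in the real $\phi^4$ theory, the first of which comes from infinite separation at $\alpha=2$.

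The closest work to ours is that of M\'arquez, Cuevas-Maraver and Kevrekidis~\cite{MCK}, who examined these pairs numerically as NLS dark soliton molecules. The even-numbered branches were exponentially unstable. The odd-numbered ones alternated between stability and oscillatory instability. In analogy with the lattice problem of~\cite{JK}, the authors attributed the stable windows to the finite domain, and conjectured that on the line the first branch is unstable for every $\alpha>2$. We are not aware of a proof of existence or of instability for these nonlocal molecules.

Here we work on the line throughout. We prove existence in the entire interval $2<\alpha<4$, and we derive the exponential instability from stability in the real theory. We also prove the conjectured oscillatory instability for all $\alpha$ sufficiently close to $2$, with its sharp rate. The conjecture for $\alpha$ far from $2$ is not settled here.

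Several of our tools are borrowed. The existence proof combines the monotonicity trick of Struwe and Jeanjean~\cite{Struwe,Jeanjean} with a force balance in the spirit of Manton~\cite{Manton}. The variational criterion for a real eigenvalue is classical; see~\cite{dB} for its use on a nonzero background. Pontryagin spaces are applied to such spectral problems in~\cite{CP}. Instability through radiation from a mode of negative energy is analyzed in~\cite{CPV} and, for one dark soliton in a weak potential, in~\cite{PK}. In the latter problem the growth rate is quadratic in the frequency, whereas for the molecule it turns out to be quartic.

Section~II introduces the model and three exact identities. Section~III states the results, and Section~IV proves them. Section~V gives our conclusions and the questions that remain.

\section{The model}

Let $A=-\partial_x^\alpha$ be the Fourier multiplier $|k|^\alpha$, with $\alpha>2$ and $\hat f(k)=\int e^{-ikx}f\,dx$. The model is
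\begin{equation}
i\partial_t\psi=A\psi+|\psi|^2\psi,\qquad x\in\mathbb R .
\end{equation}
Real standing waves $\psi=e^{-it}\phi(x)$ satisfy
\begin{equation}\label{stat}
F(\phi):=A\phi+\phi^3-\phi=0 .
\end{equation}
A \emph{bound state} is a nonconstant real solution with $\eta:=\phi+1\in H^{\alpha/2}$. Since $(A+2)\eta=3\eta^2-\eta^3$, the function $\eta$ then lies in every $H^s$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$ product and norm, $\langle x\rangle=(1+x^2)^{1/2}$, and
\[
V=\phi^2-1,\qquad L_-=A+V,\qquad L_+=A+2+3V .
\]
Linearizing with $\psi=e^{-it}(\phi+u+iv)$ leads to the spectral problem
\begin{equation}\label{spec}
\lambda u=L_-v,\qquad \lambda v=-L_+u,\qquad u,v\in H^\alpha .
\end{equation}
The linearization of the real theory $\phi_{tt}+F(\phi)=0$ involves $L_+$ alone, and $L_+\phi'=0$.

Equation~\eqref{stat} reads $A\eta=-V\phi$. Pairing it with $\eta$ gives
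\begin{equation}\label{id1}
\|A^{1/2}\eta\|^2=-\int V\phi\eta\,dx=\int\phi(1-\phi)\eta^2\,dx .
\end{equation}
Hence every bound state takes positive values, and so has at least two zeros. Using $\phi\eta=V+\eta$, we also get
\begin{equation}\label{id2}
L_-\eta=V,\qquad \ip{L_-\eta}{\eta}=-\|A^{1/2}\eta\|^2-\|V\|^2<0 .
\end{equation}
Lastly, if $x\eta'\in L^2$, the commutator $[A,x\partial_x]=\alpha A$ yields the scaling identity
\begin{equation}\label{id3}
L_+\zeta=\eta+\tfrac32V,\qquad \zeta:=\tfrac12\eta+\tfrac1\alpha x\eta' .
\end{equation}

\section{Rigorous results}

\subsection{L\'evy index $2<\alpha<4$. Bound states}

\begin{theorem}\label{T1}
Equation~\eqref{stat} has a bound state for every $\alpha\in(2,4)$, and more generally for every $\alpha>2$ with $\sin(\pi\alpha/2)<0$.
\end{theorem}

The sign condition says that a distant kink and antikink repel in the real theory. The proof uses no uniqueness or nondegeneracy of the single kink.

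\subsection{L\'evy index $\alpha>2$. Exponential instability}

\begin{theorem}\label{T2}
Let $\phi$ be a bound state with $L_+\ge0$ and $\ker L_+=\operatorname{span}\{\phi'\}$. Then Eq.~\eqref{spec} has a real eigenvalue $\lambda>0$.
\end{theorem}

The hypothesis is nondegenerate stability in the real theory, which is found numerically on the even-numbered branches~\cite{Decker}. The theorem thus accounts for the exchange of stability reported in~\cite{MCK}, at any separation.

\subsection{L\'evy index $\alpha\to2^+$. Oscillatory instability}

Let $Q(x)=\tanh(x/\sqrt2)$ and
\[
Q_\pm=Q(x\pm\delta),\qquad U=Q_+-Q_--1,\qquad d=2\delta .
\]

\begin{theorem}\label{T3}
There is $\eps_0>0$ such that the following holds for every $\alpha=2+\eps$ with $0<\eps<\eps_0$. Equation~\eqref{stat} has an even bound state with $\|\phi-U\|_{H^2}\le\eps|\log\eps|^C$, where the separation satisfies
\begin{equation}\label{sep}
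e^{\sqrt2d}=\frac{8d^2}{\eps}\left[1+O(d^{-2})\right].
\end{equation}
For this state, Eq.~\eqref{spec} has a quartet of eigenvalues $\lambda=\pm\gamma\pm i\Omega$ with
\begin{equation}\label{rate}
\Omega=\frac{2\sqrt\eps}{d}\left[1+O(d^{-1})\right],\qquad
\gamma=\frac{\Omega^4}{8}\left[1+O(\eps^{1/5})\right].
\end{equation}
In particular, $\gamma\sim8\eps^2/\log^4(1/\eps)>0$.
\end{theorem}

We do not quantify $\eps_0$. For orientation only, at $\alpha=2.01$ the leading terms give $d\approx7.6$ and $\Omega\approx0.026$. This is close to the frequency $0.0271$ at which the breathers of~\cite{MCK} merge with the stationary pair.

\section{Analytical considerations}

\subsection{Variational approach to bound states: proof of Theorem~\ref{T1}}

We tilt the potential, find a mountain-pass solution, and then remove the tilt. The solution can be lost only by breaking into distant kinks, and a force balance rules this out.

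\emph{Step 1: the tilted problem.}
Let $W(\phi)=(\phi^2-1)^2/4$. Fix a smooth nondecreasing $g$ that equals $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. For $\eta\in H^{\alpha/2}$, $\phi=\eta-1$ and $0<\ell<1$, put
\[
E=\tfrac12\|A^{1/2}\eta\|^2+\int W(\phi)\,dx,\qquad \cG=\int g(\phi)\,dx,\qquad E_\ell=E-\ell\cG .
\]
These functionals are $C^1$, and Lipschitz on bounded sets. We have $\eta^2\le16W$ where $\phi\le\frac12$, and $\eta^2\le C(1+W)$ elsewhere. Therefore $\|\eta\|^2_{H^{\alpha/2}}\le C(E+\cG)$, and $\cG$ vanishes near $\eta=0$.

Let $\theta$ be a smooth step from $0$ to $1$, with $\theta'$ compactly supported. Along the path $\eta=2\theta(x+t)-2\theta(x-t)$, $t\ge0$, the energy $E$ stays below a constant $C_0$ while $\cG\to\infty$. Let $c(\ell)$ be the infimum of $\max E_\ell$ over paths from $0$ to $\{E_\ell<0\}$. It is nonincreasing, and $0<c_0\le c(\ell)\le C_0$. Since $c'$ is integrable and $1/\ell$ is not, there are points of differentiability $\ell_n\to0$ with $\ell_n|c'(\ell_n)|\le1$.

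Fix $\ell=\ell_n$. For $\ell'<\ell$ close to $\ell$, take a path admissible for $\ell'$ with $\max E_{\ell'}\le c(\ell')+\ell-\ell'$. It is also admissible for $\ell$. Because $\cG=(E_{\ell'}-E_\ell)/(\ell-\ell')$, its points with $E_\ell\ge c(\ell)-(\ell-\ell')$ lie in the bounded set
\[
\mathcal S=\{\cG\le|c'(\ell)|+3,\ E\le C_0+5\}.
\]
We use the deformation lemma~\cite[Lemma~2.3]{Willem}. Suppose that $\|E_\ell'\|\ge8\tau/s$ wherever $|E_\ell-c(\ell)|\le2\tau$ and $\operatorname{dist}(\cdot,\mathcal S)\le2s$. Then there is a homeomorphism that does not increase $E_\ell$, is the identity where $|E_\ell-c(\ell)|>2\tau$, and maps $\mathcal S\cap\{E_\ell\le c(\ell)+\tau\}$ into $\{E_\ell\le c(\ell)-\tau\}$. For small $\tau$, and $\ell'$ close enough to $\ell$, it would push our path strictly below $c(\ell)$, which is impossible. Taking $s=\sqrt\tau\to0$, we obtain a Palais--Smale sequence at level $c(\ell)$ whose distance to $\mathcal S$ tends to zero.

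This sequence cannot tend to zero in $L^\infty$. Otherwise $\ip{E_\ell'(\eta)}{\eta}\to0$ would force convergence to zero in $H^{\alpha/2}$, although $c(\ell)>0$. After translations it therefore has a nonzero weak limit. We obtain $\phi_n\not\equiv-1$ with
\begin{equation}\label{tilt}
A\phi_n+W'(\phi_n)=\ell_ng'(\phi_n),\qquad E(\eta_n)\le C_0+5 .
\end{equation}

\emph{Step 2: limiting profiles.}
The functions $\eta_n$ are uniformly bounded. Indeed, their high frequencies are controlled by $\|A^{1/2}\eta_n\|$, and their low frequencies by $|\eta_n|\le2+|\phi_n^2-1|$ and the $L^2$ bound on $\phi_n^2-1$.

Let $K$ be the kernel of $(A+2)^{-1}$. Its symbol is smooth away from $k=0$, has a singularity of type $|k|^\alpha$ there, and has order $-\alpha<-2$ at infinity. A dyadic decomposition gives the standard bound $|K|+|K'|\le C\langle x\rangle^{-1-\alpha}$. From $\phi_n=K*[3\phi_n-\phi_n^3+\ell_ng'(\phi_n)]$, all derivatives of $\phi_n$ are uniformly bounded too.

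Fix $\kappa\in(0,\frac12)$ with
\[
3\kappa\|K\|_{L^1}\le\tfrac12,\qquad 3\kappa\,|K|*\langle x\rangle^{-1-\alpha}\le\tfrac12\langle x\rangle^{-1-\alpha},
\]
and let $Z_n=\{|\phi_n^2-1|\ge\kappa\}$. This set is not empty, since otherwise $\phi_n<-\frac12$ everywhere and Eq.~\eqref{id1} gives $\eta_n=0$. A unit neighborhood of any point of $Z_n$ carries a fixed amount of $\int W$. So, along a subsequence, there are fixed $N,R$ and points $x_1<\dots<x_N$ of $Z_n$, whose mutual distances diverge, such that $Z_n\subset\bigcup_j[x_j-R,x_j+R]$.

We may also assume that $\phi_n(\cdot+x_j)\to\Phi_j$ locally, with all derivatives. Each $\Phi_j$ solves Eq.~\eqref{stat} and has $0<\int W(\Phi_j)<\infty$. It is thus nonconstant and tends to $1$ or $-1$ at each end. If the two limits agree for some $j$, then $\Phi_j$ or $-\Phi_j$ is a bound state, and we are done.

Assume that this never happens. The function $\phi_n$ keeps its sign between the windows and tends to $-1$ at both ends. Hence $N\ge2$, and $\Phi_j(+\infty)-\Phi_j(-\infty)=2\sigma_j$ with $\sigma_j=(-1)^{j+1}$.

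\emph{Step 3: decay.}
We drop the index $n$ and put $p=\phi'$. Then $p=K*(ap)$, where $a=3-3\phi^2+\ell g''(\phi)$ satisfies $|a|\le3\kappa$ outside the windows. With $\varpi=\sum_j\langle x-x_j\rangle^{-1-\alpha}$, this gives $|p|\le C\varpi+3\kappa|K|*|p|$. Iterating, and then using $p^{(i+1)}=K'*(ap)^{(i)}$, we find
\begin{equation}\label{decay}
|p^{(i)}|\le C_i\varpi\qquad(i\ge0),
\end{equation}
uniformly in $n$.

\emph{Step 4: force balance.}
We have $A\phi=Mp$, where $M$ is the skew-symmetric multiplier $|k|^\alpha/(ik)$. Off the diagonal its kernel is
\[
-\beta\operatorname{sgn}(x-x')|x-x'|^{-\alpha},\qquad \beta=-\Gamma(\alpha)\sin(\pi\alpha/2)/\pi>0 .
\]
Let $[x_j,x_{j+1}]$ be the shortest gap, with length $d\to\infty$ and midpoint $y$. Let $\chi$ decrease smoothly from $1$ to $0$ across $[y-1,y+1]$. We multiply Eq.~\eqref{tilt} by $\chi p$ and use $\chi'\le0$, $\ell g\ge0$ to get
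\begin{equation}\label{force}
\ip{\chi p}{M(1-\chi)p}=\int\chi'\,[W(\phi)-\ell g(\phi)]\,dx\ge-\sup_{|x-y|\le1}W(\phi).
\end{equation}

Split $p=p_L+p_0+p_R$ with smooth cutoffs, the pieces being supported in $\{x\le y-d/8\}$, $\{|x-y|\le d/4\}$ and $\{x\ge y+d/8\}$. By Eq.~\eqref{decay},
\[
\|p_L\|_{L^1}+\|p_R\|_{L^1}\le C,\qquad \|p_0\|_{L^1}\le Cd^{-\alpha},\qquad \|p_0\|_{H^i}\le C_id^{-\alpha-1/2}.
\]
It follows that $|W'(\phi)|=|Mp|\le Cd^{-\alpha}$ on $|x-y|\le1$. Since $\phi^2>\frac12$ there, the right side of Eq.~\eqref{force} is $O(d^{-2\alpha})$. The same bounds show that the left side is $\ip{p_L}{Mp_R}+O(d^{-2\alpha})$.

By Eq.~\eqref{decay}, the integral of $p$ over $|x-x_i|\le\sqrt d$ tends to $2\sigma_i$, and the integral of $|p|$ outside these intervals tends to zero. Thus
\[
\ip{p_L}{Mp_R}=4\beta\sum_{i\le j<k}\frac{\sigma_i\sigma_k}{(x_k-x_i)^\alpha}+o(d^{-\alpha}).
\]
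Minus the sum equals
\[
\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-td}
\Big[\sum_{i\le j}(-1)^{j-i}e^{-t(x_j-x_i)}\Big]
\Big[\sum_{k>j}(-1)^{k-j-1}e^{-t(x_k-x_{j+1})}\Big]dt .
\]
Each bracket is an alternating sum with decreasing terms. As $d$ is the shortest gap, each is at least $1-e^{-td}$. The left side of Eq.~\eqref{force} is therefore at most
\[
-4\beta\,(1-2^{1-\alpha}+3^{-\alpha})\,d^{-\alpha}+o(d^{-\alpha}).
\]
This contradicts Eq.~\eqref{force} for large $n$. \qed

\subsection{The real eigenvalue: proof of Theorem~\ref{T2}}

The essential spectrum of $L_+$ is $[2,\infty)$, so $L_+$ has a bounded positive inverse on $\{\phi'\}^\perp$. Consider, over real $v\in H^{\alpha/2}$,
\[
\mu=\inf\{\ip{L_-v}{v}:\ v\perp\phi',\ \ip{L_+^{-1}v}{v}=1\}.
\]
Since $\ip{\eta}{\phi'}=0$, Eq.~\eqref{id2} gives $\mu<0$. On the constraint set, $\|v\|^4\le\ip{L_+v}{v}\le C\|v\|^2_{H^{\alpha/2}}$. Hence $\mu$ is finite and minimizing sequences are bounded in $H^{\alpha/2}$.

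Because $V\to0$ at infinity, a weak limit $v$ has $\ip{L_-v}{v}\le\mu$ and $\ip{L_+^{-1}v}{v}\le1$. By homogeneity it is a minimizer, so $L_-v=\mu L_+^{-1}v+c\phi'$ for some $c$. Then $\lambda=\sqrt{-\mu}$ and $u=L_-v/\lambda$ solve Eq.~\eqref{spec}. \qed

\subsection{The molecule near the Laplacian limit}

We now start the proof of Theorem~\ref{T3}. Put $\Lambda=\log(1/\eps)$. We write $X\preceq X'$, or $X=\Ot(X')$, when $|X|\le C\Lambda^CX'$ with $C$ independent of $\eps$. The separation is restricted to
\begin{equation}\label{window}
\Lambda\le\sqrt2d\le\Lambda+3\log\Lambda .
\end{equation}
Define
\[
\eta_0=U+1,\quad V_0=U^2-1,\quad Y=\partial_\delta U=Q_+'+Q_-',\quad h=(e^{\sqrt2d}-1)^{-1}\le2\eps .
\]
The addition formula for $\tanh$ gives $(1-Q_+)(1+Q_-)=2h\eta_0$. From it we get the exact relations
\begin{equation}\label{exact}
-U''+V_0U=6h\eta_0^2,\qquad V_0=-\sqrt2Y+4h\eta_0 .
\end{equation}
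Integrating the second one, and differentiating the first in $\delta$, yields
\begin{equation}\label{V0}
\int V_0\,dx=-4\sqrt2+\Ot(\eps),\qquad -V_0''+2V_0+3V_0^2=\Ot(\eps),
\end{equation}
where the last bound holds in every polynomially weighted $L^1$ norm.

Let $B=A+\partial_x^2$. Its symbol $B(k)=|k|^\alpha-k^2$ is $O(\eps\langle k\rangle^3)$, and its first two derivatives are $O(\eps(1+|\log|k||)\langle k\rangle^3)$. Since $F(U)=B\eta_0+6h\eta_0^2$,
\begin{equation}\label{res}
\|\langle x\rangle^2F(U)\|+\|\partial_\delta F(U)\|+\|\partial_\delta^2F(U)\|\preceq\eps .
\end{equation}

\emph{The interaction energy.}
Let $\cE(\delta)=E(\eta_0)$, and let $P=Q'*Q'$, an even Schwartz function with integral $4$. By Plancherel's identity,
\[
\cE'(\delta)=\ip{F(U)}{Y}=6h\int\eta_0^2Y\,dx-2J'(d),\qquad
J(d)=\frac1{2\pi}\int(|k|^\eps-1)\hat P(k)e^{ikd}dk .
\]
The integral $\int\eta_0^2Y$ equals $2\int(1+Q)^2Q'=16/3$ up to a term that is $\Ot(\eps)$ together with its $\delta$-derivative. In $J$ we expand $|k|^\eps-1=\eps\log|k|+O(\eps^2\langle k\rangle\log^2|k|)$. Away from the origin, the inverse transform of $\log|k|$ is $-1/(2|x|)$. Hence $J'=2\eps d^{-2}+O(\eps d^{-4})$ and $J''=O(\eps d^{-3})$, and so
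\begin{equation}\label{Eder}
\cE'=32e^{-\sqrt2d}-4\eps d^{-2}+O(\eps d^{-4}),\qquad
\cE''=-64\sqrt2e^{-\sqrt2d}+O(\eps d^{-3}).
\end{equation}

\emph{Coercivity.}
The operator $-\partial_x^2+3Q^2-1$ has kernel spanned by $Q'$, and the rest of its spectrum lies in $[3/2,\infty)$. An even $f\perp Y$ is orthogonal to both $Q_\pm'$. Localizing to the two solitons, with cutoffs that vary on the scale $\delta$, gives $\ip{(-\partial_x^2+2+3V_0)f}{f}\ge\|f\|^2$ for large $\delta$. Since $|k|^\alpha\ge k^2-C\eps$, the operator $L_+^0=A+2+3V_0$ satisfies
\begin{equation}\label{coer}
\ip{L_+^0f}{f}\ge c\|f\|^2_{H^{\alpha/2}}\qquad(f\text{ even},\ f\perp Y),
\end{equation}
with $c>0$ independent of $\eps$.

\emph{Construction.}
We have $F(U+\xi)=F(U)+L_+^0\xi+3U\xi^2+\xi^3$. By Eqs.~\eqref{res} and~\eqref{coer}, the contraction principle gives an even $\xi\perp Y$, continuous in $\delta$, such that $\|\xi\|_{H^\alpha}\preceq\eps$ and $F(U+\xi)$ is a multiple of $Y$. As $L_+^0Y=\partial_\delta F(U)$,
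\[
\ip{F(U+\xi)}{Y}=\cE'(\delta)+\Ot(\eps^2).
\]
By Eq.~\eqref{Eder}, this is positive at the left end of the interval~\eqref{window} and negative at the right end. At a zero, $\phi=U+\xi$ is a bound state and Eq.~\eqref{sep} holds. We fix such a zero. The bound~\eqref{coer} remains true for $L_+=L_+^0+\Ot(\eps)$.

The correction solves $(A+2+3U\xi+\xi^2)\xi=-F(U)-3V_0\xi$. The symbols $(|k|^\alpha+2)^{-1}$ and $k(|k|^\alpha+2)^{-1}$ are uniformly bounded together with two derivatives. A Neumann series in the small potential $3U\xi+\xi^2$ therefore gives
\begin{equation}\label{weight}
\|\langle x\rangle^2\xi\|+\|\langle x\rangle^2\xi'\|\preceq\eps .
\end{equation}

Finally, we use $6UY^2=\partial_\delta^2F(U)-L_+^0\partial_\delta Y$ and $L_+^0\xi=-F(U)+\Ot(\eps^2)$ to compute
\[
\ip{L_+Y}{Y}=\ip{L_+^0Y}{Y}+\ip{F(U)}{\partial_\delta Y}+\Ot(\eps^2)=\cE''(\delta)+\Ot(\eps^2).
\]
Since $V=-\sqrt2Y+\Ot(\eps)$ in $H^\alpha$, Eqs.~\eqref{sep} and~\eqref{Eder} lead to
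\begin{equation}\label{LV}
\|L_+V\|\preceq\eps,\qquad \ip{L_+V}{V}=-16\sqrt2\,\eps d^{-2}\left[1+O(d^{-1})\right].
\end{equation}
Also, $\ip{V}{\eta}=-4\sqrt2+\Ot(\eps)$, because $\ip{Y}{\eta_0}=2\int(1+Q)Q'+\Ot(\eps)=4+\Ot(\eps)$.

\subsection{The eigenvalue quartet}

We first find a mode of nonpositive energy. The real task is to show that it is not embedded in the continuous spectrum. We do this by computing the radiation that it emits.

\emph{Step 1: a mode of nonpositive energy.}
By Eqs.~\eqref{coer} and~\eqref{LV}, the form $[f,f']=\ip{L_+f}{f'}$ on even functions in $H^{\alpha/2}$ is nondegenerate and has exactly one negative direction. As $L_+$ is Fredholm, this is a Pontryagin space of index one. Pontryagin's theorem states that a bounded self-adjoint operator on such a space has an eigenvector $u$ with $[u,u]\le0$~\cite{IKL}.

The operator $T=L_-L_+$, with domain $H^{5\alpha/2}$, is symmetric for this form. It differs from $A(A+2)$ by an operator of order $\alpha$, so $T+s$ is invertible for large $s>0$. Applying the theorem to $(T+s)^{-1}$, we obtain an even $u\ne0$ and $z\in\mathbb C$ with
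\[
L_-L_+u=zu,\qquad \ip{L_+u}{u}\le0 .
\]
Write $u=c_1V+\rho$ with $\rho\perp Y$. Equations~\eqref{coer} and~\eqref{LV} give $\|\rho\|_{H^{\alpha/2}}\preceq\eps^{1/2}|c_1|$, so we may normalize $c_1=1$.

By Eq.~\eqref{id2}, $\ip{L_+u}{V}=z\ip{u}{\eta}$. The left side is $\ip{L_+V}{V}+\Ot(\eps^{3/2})$, and $\ip{u}{\eta}=-4\sqrt2+\Ot(\eps^{1/2})$. Hence
\begin{equation}\label{z}
z=z_0+iz_1,\qquad z_0=4\eps d^{-2}\left[1+O(d^{-1})\right],\qquad z_1\preceq\eps^{3/2}.
\end{equation}
Set $w=L_+u/z$, so that
\begin{equation}\label{uw}
L_-w=u,\qquad L_+u=zw .
\end{equation}
We know that $\|L_+u\|_{H^{-\alpha/2}}\preceq\eps^{1/2}$. Two uses of $(A+1)w=u+(1-V)w$ then give $\|w\|_{H^3}\preceq\eps^{-1/2}$.

\emph{Step 2: the core of the mode.}
The even function $m=w-\eta$ solves $L_-m=\rho$. On $[0,R]$, with $R=3\Lambda$, we rewrite this as
\[
-m''+(Q_-^2-1)m=\rho-Bm+(Q_-^2-1-V)m .
\]
There $|Q_-^2-1-V|\preceq\eps^{1/2}$, and $\|Bm\|\le C\eps\|m\|_{H^3}\preceq\eps^{1/2}$. The right side is thus $\Ot(\eps^{1/2})(1+m_*)$ in $L^2(0,R)$, where $m_*=\sup_{[0,R]}|m|$.

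The homogeneous solutions $Q_-$ and $(x-\delta)Q_--\sqrt2$ have Wronskian $1$ and are $\Ot(1)$ on $[0,R]$. Put $b=m(0)$ and $\nu=1+|b|$. Since $m'(0)=0$, the Cauchy data of $m+bQ_-$ at $x=0$ are $\Ot(\eps^{1/2}|b|)$. Variation of constants gives $|m+bQ_-|\preceq\eps^{1/2}(1+m_*)$ on $[0,R]$. It follows that $m_*\le2\nu$ and
\begin{equation}\label{core}
w=\eta_0+bU+\Ot(\eps^{1/2}\nu)\qquad\text{for }|x|\le R .
\end{equation}

\emph{Step 3: the source of the radiation.}
Let $r=w-(1+b)\eta_0$, and let $D(k)=|k|^\alpha(|k|^\alpha+2)$ be the squared frequency of the background waves. Eliminating $Au$ from Eq.~\eqref{uw} gives
\begin{equation}\label{S}
(D-z)\hat r=S,\qquad
S:=-(|k|^\alpha+2)\widehat{Vw}-3\widehat{Vu}-(1+b)(D-z)\hat\eta_0 .
\end{equation}
The function $S$ is even and continuous. Define $k_0>0$ by $D(k_0)=z_0$, so that $k_0=(z_0/2)^{1/2}[1+\Ot(\eps)]$. We claim that
\begin{equation}\label{Slip}
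|S(k)-S(k_0)|\preceq\eps^{1/2}\nu\,\langle k\rangle^{-2}|D(k)-D(k_0)| .
\end{equation}

To prove this, let $\|f\|_*=\int\langle x\rangle^2|f|\,dx$. By Eq.~\eqref{weight} and the Cauchy--Schwarz inequality, $\|(V-V_0)w\|_*+\|V\rho\|_*\preceq\eps^{1/2}$. On $|x|>R$, the function $\langle x\rangle^2V_0$ is $\Ot(\eps^2)$ in $L^1\cap L^2$. Equations~\eqref{exact}, \eqref{V0} and~\eqref{core} then give
\[
Vw=V_0+(1+b)\eta_0''+f_1,\qquad 3Vu-(1+b)z\eta_0=V_0''-2V_0+f_2,
\]
with even $f_i$ and $\|f_i\|_*\preceq\eps^{1/2}\nu$. On substitution in Eq.~\eqref{S}, the terms of order one cancel and leave
\begin{equation}\label{S2}
S=-B(k)\left[\hat V_0+(1+b)(|k|^\alpha+2)\hat\eta_0\right]-(|k|^\alpha+2)\hat f_1-\hat f_2 .
\end{equation}
Since $k_0^\eps\ge\frac12$,
\[
|D(k)-D(k_0)|\ge(|k|^\alpha+2)\big||k|^\alpha-k_0^\alpha\big|\ge\tfrac12(|k|^\alpha+2)|k^2-k_0^2| .
\]
For even $f$, the inequality $|\cos s-\cos t|\le|s^2-t^2|/2$ and the bound $|\hat f|\le\|f\|_*$ imply
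\[
|\hat f(k)-\hat f(k_0)|\le C\|f\|_*\langle k\rangle^{-2}|k^2-k_0^2| .
\]
This proves Eq.~\eqref{Slip} for the last two terms of Eq.~\eqref{S2}.

The first term is $\Ot(\eps\nu)$ for all $k$, which suffices when $|k|\ge1$. For $|k|\le1$, its derivative with respect to $\tau=k^2$ is $\Ot(\eps\nu)(1+|\log\tau|)$. The mean of $|\log\tau|$ between $k_0^2$ and $k^2$ is $O(\Lambda)$. This completes the proof of Eq.~\eqref{Slip}.

\emph{Step 4: the strength of the source.}
The scaling identity determines $S(0)$. By Eqs.~\eqref{id2}, \eqref{id3} and~\eqref{uw},
\[
z\ip{w}{\zeta}=\ip{u}{\eta+\tfrac32V}=\int Vw\,dx+\tfrac32\int Vu\,dx .
\]
Consequently, we have exactly
\[
S(0)=z\Big[(1+b)\int\eta_0\,dx-2\ip{w}{\zeta}\Big].
\]
Let $\zeta_0=(\eta_0+x\eta_0')/2$. Then $\|\zeta-\zeta_0\|\preceq\eps$ by Eq.~\eqref{weight}, while $\int\zeta_0=0$ and $\int\eta_0\zeta_0=\frac14\int\eta_0^2$. Using Eq.~\eqref{core}, and the smallness of $\zeta_0$ on $|x|>R$, we get
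\[
\ip{w}{\zeta}=\tfrac14(1+b)\int\eta_0^2\,dx+\Ot(\eps^{1/2}\nu).
\]
Now $\int(\eta_0-\frac12\eta_0^2)=-\frac12\int V_0=2\sqrt2+\Ot(\eps)$. Together with Eq.~\eqref{Slip} at $k=0$, this gives
\begin{equation}\label{Sk0}
S(k_0)=2\sqrt2\,(1+b)z+\Ot(\eps^{3/2}\nu).
\end{equation}

\emph{Step 5: the eigenvalue is not real.}
As $|D-z|\ge|D-D(k_0)|$, Eq.~\eqref{Slip} yields
\begin{equation}\label{rhat}
\hat r(k)=\frac{S(k_0)}{D(k)-z}+q(k),\qquad |q(k)|\preceq\eps^{1/2}\nu\langle k\rangle^{-2}.
\end{equation}
The integral of $|\hat r|$ over $||k|-k_0|\le\eps^2$ is at most $C\eps\|r\|\preceq\eps^{1/2}\nu$. On the complement, $\int|D-z|^{-1}dk\le C\Lambda/k_0\preceq\eps^{-1/2}$, and $S(k_0)\preceq\eps\nu$. Therefore $\|r\|_{L^\infty}\preceq\eps^{1/2}\nu$.

On the other hand, Eq.~\eqref{core} gives $r(0)=-b+\Ot(\eps^{1/2}\nu)$. We conclude that
\begin{equation}\label{FGR}
|b|+\|r\|_{L^\infty}\preceq\eps^{1/2},\qquad S(k_0)=2\sqrt2\,z\left[1+\Ot(\eps^{1/2})\right]\ne0 .
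\end{equation}
If $z$ were real, $\hat r$ would have a simple pole at $k_0$ and could not lie in $L^2$. Hence $z_1\ne0$. Taking $\lambda^2=-z$ and $v=\lambda w$ in Eq.~\eqref{uw}, and then conjugating, we obtain a quartet of eigenvalues of Eq.~\eqref{spec}.

\emph{Step 6: the growth rate.}
In $\ip{L_+u}{u}=z\ip{w}{L_-w}$ both forms are real, so both vanish. Expanding $w=\eta+m$, we have
\[
0=\ip{V}{\eta}+2\operatorname{Re}\ip{V}{m}+\int V|m|^2dx+\|A^{1/2}m\|^2 .
\]
Here $m=r+b\eta_0-\xi$ is $\Ot(\eps^{1/2})$ in $L^\infty$, and $\|V\|_{L^1}\le C$. It follows that $\|A^{1/2}r\|^2=4\sqrt2+\Ot(\eps^{1/2})$. In Eq.~\eqref{rhat} we have $\||k|^{\alpha/2}q\|\preceq\eps^{1/2}$, so
\begin{equation}\label{flux}
\frac{|S(k_0)|^2}{\pi}\int_0^\infty\frac{k^\alpha\,dk}{(D(k)-z_0)^2+z_1^2}=4\sqrt2+\Ot(\eps^{1/2}).
\end{equation}
With $\tau=D(k)$, the numerator becomes $\Theta(\tau)\,d\tau$, where $\Theta=k/[2\alpha(1+k^\alpha)]$. This function is a smooth positive multiple of $\tau^{1/\alpha}$ near $\tau=0$, and is $O(\tau^{1/\alpha})$ everywhere. Hence $|\Theta(\tau)/\Theta(z_0)-1|\le C|\tau/z_0-1|^{1/2}$ for all $\tau\ge0$. By Eq.~\eqref{z}, the integral in Eq.~\eqref{flux} is
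\[
\frac{\pi\Theta(z_0)}{|z_1|}\left[1+O\big(|z_1/z_0|^{1/2}\big)\right]=\frac{\pi k_0}{4|z_1|}\left[1+\Ot(\eps^{1/4})\right].
\]
Inserting Eq.~\eqref{FGR}, we arrive at $|z_1|=\frac14z_0^{5/2}[1+\Ot(\eps^{1/4})]$. Since $\Omega^2-\gamma^2=z_0$ and $2\gamma\Omega=|z_1|$, Eq.~\eqref{rate} follows. This proves Theorem~\ref{T3}. \qed

\section{Conclusions and Future Challenges}

We have shown that the defocusing fractional NLS equation has bound states of dark solitons for every L\'evy index between the harmonic and biharmonic values. Nondegenerate bound states that are stable in the real theory are exponentially unstable. Near the Laplacian limit, the two-soliton molecule is oscillatorily unstable for every index, as conjectured in~\cite{MCK}. Its negative-energy vibration emits sound with a nonzero amplitude that is fixed by the scaling symmetry, and this leads to the law $\gamma\sim\Omega^4/8$.

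Several questions remain. Away from $\alpha=2$, we have not excluded that the radiation amplitude $S(k_0)$ vanishes for some indices, and this is the main obstacle to the full conjecture. Theorem~\ref{T1} does not assert that its bound state is even or has exactly two zeros. The existence of the higher branches, to which Theorem~\ref{T2} would apply, still rests on the computations of~\cite{Decker,MCK}. Finally, our instability results are spectral. It would be interesting to follow the growing mode into the nonlinear regime, and to decide whether the breathers of~\cite{MCK} survive on the line.

\end{document}
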